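\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Congruences of regular models]{A short proof of the congruence theorem
for regular models of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G07 (primary), 14G20 (secondary)}

\begin{abstract}
Consider an elliptic curve $E$ over a discretely valued field $K$ and a finite
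Galois extension $L/K$. Liu and Lu proved that each infinitesimal fiber of the
minimal regular model of $E$ can be recovered from a thicker infinitesimal
fiber of the minimal regular model of $E_L$ with its Galois action. We give a
short proof, based on a weighted trace and on the fact that the discriminant of
a Weierstrass polynomial $f$ lies in the ideal $(f)+(f_x,f_y)^2$. It gives a
smaller bound on the thickness and allows any residue field.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a discretely valued field, with valuation ring $\cO_K$ and
uniformizer $\pi$. Fix an elliptic curve $E$ over $K$ and a finite Galois
extension $L/K$ of group $G$, and write $\cO_L$ for the integral closure of
$\cO_K$ in $L$. Let $\cX$ and $\cX'$ be the minimal regular models of $E$ over
$\cO_K$ and of $E_L$ over $\cO_L$. The group $G$ acts on $\cX'$. For a scheme
$\cZ$ over $\cO_K$, put
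\[
\cZ/\pi^n:=\cZ\otimes_{\cO_K}\cO_K/\pi^n\cO_K,\qquad \cZ_N:=\cZ/\pi^{N+1}.
\]
Denote by $\Delta$ the minimal discriminant of $E$ and by $\D_{L/K}$ the
different. For a perfect residue field, Liu and Lu (\cite{LL}, Theorem 7.3)
answered a question attributed to Mazur by showing that $\cX_N$ is determined
by $(\cX'_{N+\ell},G)$ for
\[
\ell=2v_K(\Delta)+12[v_K(\D_{L/K})]+18 .
\]
The purpose of this note is to give a simpler proof. We obtain the following
statement, which contains theirs and has no hypothesis on the residue field.
\medskip

\noindent{\sc Theorem \ref{main}.} {\it For every $N\ge 0$, the scheme $\cX_N$
is determined by $(\cX'_{N+\ell},G)$ as soon as
$\ell\ge\lceil\frac32 v_K(\Delta)\rceil+[v_K(\D_{L/K})]+1$.}
\medskip

The word ``determined'' has the same meaning as in \cite{LL}. Let
$(K_o,L_o,E_o)$ be a second triple with the same group $G$; the objects
attached to it carry the index $o$. A \emph{congruence modulo $\pi^n$} between
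the two triples is a system of compatible isomorphisms
\[
\psi:\cO_K/\pi^n\simeq\cO_{K_o}/\pi_o^n,\qquad
\theta:\cO_L/\pi^n\simeq\cO_{L_o}/\pi_o^n,\qquad
\phi:\cX'/\pi^n\simeq\cX'_o/\pi_o^n,
\]
with $\theta$ and $\phi$ equivariant under $G$. As in \cite{LL}, models are
pointed by the closure of the origin, and $\phi$ respects these sections
(Remark~\ref{origin} shows that this last condition can be dropped). The
theorem asserts that if there is a congruence modulo $\pi^{N+\ell+1}$, then
there is an isomorphism $\cX_N\simeq\cX_{o,N}$ compatible with $\psi$.
\medskip

The classical facts that we use are stated in \S\ref{facts}. The proof then
has two steps.

(1) In \S\ref{descent} we carry the coordinates $x,y$ of a minimal equation of
$E$ across the congruence, and make them $G$-invariant by a weighted trace. The
resulting functions satisfy an equation of $E_o$ which is congruent to that of
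$E$. We never need to know that this equation is minimal.

(2) The model $\cX$ is the strict transform of a cubic under a sequence of
point blowing-ups of $\mathbb P^2_{\cO_K}$. This sequence can be copied over
$\cO_{K_o}$ with no loss of precision. Precision is lost only once, on dividing
the equation of the total transform by its exceptional factor. We show in
\S\ref{plane} that this factor divides $\Delta$, and we conclude in
\S\ref{regular}.
\medskip

The plan of passing through Weierstrass equations and point blowing-ups comes
from \cite{LL}. So do Lemma~\ref{sections} (see their Lemma 7.1) and the idea
of comparing blowing-ups through their equations (their Theorem 6.4). Liu and
Lu were in turn inspired by the work of Chai and Yu \cite{CY} on N\'eron
models. Step (1) replaces the d\'evissage estimates for semi-linear modules and
their cohomology, the bound on discriminants in terms of the different, the
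comparison of ramification filtrations and the transfer of minimality in
\cite{LL}, \S\S 3--5. (Those sections give, for Weierstrass models, a loss
independent of $\Delta$. The main theorem does not need this, and we do not
reprove it.) Step (2) replaces the torsion estimates at each blowing-up,
Bennett's theorem on multiplicities and the Ogg--Saito formula in \cite{LL},
\S 6.

Averaging against an element whose trace has small valuation is a classical
device; see \cite{Tate}, \S 3. The square of the Jacobian ideal is familiar
from Tougeron's implicit function theorem. It plays that role in the work of
Schrettner \cite{Sch}, who shows, by means of formal automorphisms, that
sufficiently close curves over one fixed field have regular models with the
same special fiber. Here it serves only to bound the exceptional factor.
\medskip

\noindent{\bf Convention.} The valuation $v_K$ is normalized by $v_K(\pi)=1$.
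The rational number $v_K(\D_{L/K})$ is the exponent of the different at any
maximal ideal of $\cO_L$ divided by the ramification index, and $[\,\cdot\,]$
is the integer part. We put
\[
\delta=v_K(\Delta),\qquad c=\lceil\delta/2\rceil,\qquad d=[v_K(\D_{L/K})].
\]
These integers always refer to $(K,L,E)$. Once $\psi$ is given, we choose
$\pi_o$ to lift $\psi(\pi)$ and we denote it by $\pi$ too. When two modules
have been identified modulo $\pi^n$ and $i\le n$, the notation
$z\equiv z_o\bmod\pi^i$ means that the classes of $z$ and $z_o$ modulo $\pi^i$
correspond. If $i=n$, we call $z_o$ a \emph{lift} of $z$.

\section{Classical facts on minimal models}\label{facts}

Let $\cW\subset\mathbb P^2_{\cO_K}$ be the minimal Weierstrass model of $E$,
with affine equation
\[
f=y^2+a_1xy+a_3y-x^3-a_2x^2-a_4x-a_6=0
\]
of discriminant $\Delta$, and with origin $\epsilon$. The following facts hold
for $E$ over $\cO_K$, and equally for $E_L$ over the principal ideal domain
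$\cO_L$.

\begin{enumerate}[(A)]
\item The scheme $\cW$ is normal, and smooth along $\epsilon$. Its minimal
desingularization is $\nu:\cX\to\cW$, and the dualizing sheaf
$\omega_{\cX/\cO_K}$ is trivial (\cite{Liu}, \S 9.4.4, especially 9.4.35 and
9.4.37).

\item The singularities of $\cW$ are rational: $R^1\nu_*\cO_{\cX}=0$. This
follows from Artin's criterion (\cite{Art}, Theorem 3; \cite{Lip}, Theorem
27.1), since by (A) every exceptional cycle $Z>0$ has $\chi(\cO_Z)=-Z^2/2>0$.
Consequently $\nu$ is a finite composition of blowing-ups of singular closed
points (\cite{Lip}, Theorem 4.1; see also Propositions 1.2 and 8.1 there).

\item For $j\ge1$ we have $\rH^1(\cW,\cO(j\epsilon))=0$, and
$\rH^0(\cW,\cO(j\epsilon))$ is free on the monomials $x^ay^b$ with $b\le1$ and
$2a+3b\le j$ (\cite{Del}, \S 1).

\item If $X,Y$ are the coordinates of any integral Weierstrass equation of the
curve, then $X=u^2x+r$ and $Y=u^3y+su^2x+t$ with $u,r,s,t$ integral, and that
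equation has discriminant $u^{12}\Delta$ (\cite{Sil}, III.1 and VII.1.3(d); the
proof applies to any discrete valuation ring).
\end{enumerate}

Write $\cW'$, $\epsilon'$, $x'$, $y'$ for the corresponding data of $E_L$, and
put
\[
F_j=\rH^0(\cW',\cO(j\epsilon'))\subset L(E)\qquad(j\ge1).
\]
These $\cO_L$-modules are stable under $G$.

\begin{lemma}\label{sections}
A congruence modulo $\pi^n$ induces $G$-equivariant, $\theta$-linear
isomorphisms $F_j/\pi^n\simeq F_{o,j}/\pi^n$. They preserve $1$ and are
compatible with the inclusions $F_j\subset F_{j+1}$ and the products
$F_i\times F_j\to F_{i+j}$.
\end{lemma}

\begin{proof}
The morphism $\cX'\to\cW'$ is an isomorphism near $\epsilon'$. By (A), (B) and
the projection formula, $\cO(j\epsilon')$ has the same cohomology on $\cX'$ as
on $\cW'$. Its $\rH^1$ vanishes by (C), so the exact sequence of multiplication
by $\pi^n$ gives $F_j/\pi^n=\rH^0(\cX'/\pi^n,\cO(j\epsilon'))$. The right-hand
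side, with its inclusions and products, is functorial in the pointed scheme
$\cX'/\pi^n$.
\end{proof}

\section{Descent of Weierstrass equations}\label{descent}

In this section we are given a congruence modulo $\pi^n$, with $n>d+c$.

\begin{lemma}\label{average}
For every $z\in F_j^G$ there exists $z_o\in F_{o,j}^G$ such that
$z\equiv z_o\bmod\pi^{n-d}$.
\end{lemma}

\begin{proof}
By the definition of the different, $\Tr(\cO_L)\subseteq\pi^i\cO_K$ if and only
if $\pi^{-i}\in\D_{L/K}^{-1}$, that is, if and only if $i\le d$. So some
element of $\cO_L$ has trace $\pi^d$. Let $\alpha\in\cO_{L_o}$ be a lift of it.
As $\theta$ is equivariant and $n>d$, the trace $\Tr(\alpha)\in K_o$ has
valuation $d$. Let $\tilde z\in F_{o,j}$ be a lift of $z$. The function
\[
z_o:=\frac{1}{\Tr(\alpha)}\sum_{\sigma\in G}\sigma(\alpha\tilde z)
=\tilde z+\frac{1}{\Tr(\alpha)}\sum_{\sigma\in G}
\sigma(\alpha)\,(\sigma\tilde z-\tilde z)
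\]
is $G$-invariant. Since $z$ is invariant, each $\sigma\tilde z-\tilde z$ lies
in $\pi^nF_{o,j}$. Hence $z_o\in\tilde z+\pi^{n-d}F_{o,j}$.
\end{proof}

\begin{proposition}\label{equation}
The curve $E_o$ has a Weierstrass equation over $\cO_{K_o}$ whose coefficients
are congruent to those of $f$ modulo $\pi^{n-d-c}$.
\end{proposition}

\begin{proof}
By (D) applied over $\cO_L$, we have
\[
x=u^2x'+r,\qquad y=u^3y'+su^2x'+t,\qquad u,r,s,t\in\cO_L,
\]
and $u^{12}$ divides $\Delta$. Thus $x\in F_2^G$, $y\in F_3^G$, and $u^6$
divides $\pi^c$. Let $M\subseteq F_6$ be the $\cO_L$-module spanned by
\begin{equation}\label{monomials}
1,\quad x,\quad y,\quad x^2,\quad xy,\quad x^3 .
\end{equation}
The same monomials in $x',y'$ form a basis of $F_6$. As $u^2x'=x-r$ and
$u^3y'=y-s(x-r)-t$, we get
\[
\pi^cF_6\subseteq u^6F_6\subseteq M .
\]

Lemma~\ref{average} provides $x_o\in F_{o,2}^G$ and $y_o\in F_{o,3}^G$
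congruent to $x$ and $y$ modulo $\pi^{n-d}$. Let $M_o\subseteq F_{o,6}$ be the
$\cO_{L_o}$-module spanned by the monomials \eqref{monomials} in $x_o,y_o$. By
Lemma~\ref{sections}, $\pi^cF_{o,6}\subseteq M_o+\pi^{n-d}F_{o,6}$. As $n-d>c$,
Nakayama's lemma applied to $\pi^c(F_{o,6}/M_o)$ gives
\[
\pi^cF_{o,6}\subseteq M_o .
\]
In particular the six monomials are linearly independent over $L_o$. So $x_o$
and $y_o$, which lie in $K_o(E_o)$, have poles of exact orders $2$ and $3$ at
the origin.

Lift the coefficients of $f$ to $\cO_{K_o}$, obtaining a Weierstrass polynomial
$\tilde f$. From $f(x,y)=0$ we get
\[
\tilde f(x_o,y_o)\in\pi^{n-d}F_{o,6}\subseteq\pi^{n-d-c}M_o .
\]
This function and the six monomials are $G$-invariant. Its coordinates with
respect to the monomials are therefore invariant, and lie in
$\pi^{n-d-c}\cO_{K_o}$. We obtain a relation over $\cO_{K_o}$
\[
y_o^2+e_1x_oy_o+e_3y_o=\lambda x_o^3+e_2x_o^2+e_4x_o+e_6
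\]
with $e_i\equiv a_i$ and $\lambda\equiv1$ modulo $\pi^{n-d-c}$. Multiplied by
$\lambda^2$, it becomes a Weierstrass equation of $E_o$ in the coordinates
$\lambda x_o,\lambda y_o$. Its coefficients
$e_1,e_2,\lambda e_3,\lambda e_4,\lambda^2e_6$ satisfy the required
congruences.
\end{proof}

\section{Blowing-ups of the projective plane}\label{plane}

By (B) there is a sequence $\cX=\cW^{(m)}\to\dots\to\cW^{(0)}=\cW$, with
$m\ge0$, in which $\cW^{(i)}$ is the blowing-up of a singular closed point
$q_i$ of $\cW^{(i-1)}$. Put $\cP^{(0)}=\mathbb P^2_{\cO_K}$, and let
$\cP^{(i)}$ be the blowing-up of $\cP^{(i-1)}$ at $q_i$. It is regular, and
contains $\cW^{(i)}$ as the strict transform of the divisor $\cW^{(i-1)}$. Let
$\rho:\cP=\cP^{(m)}\to\mathbb P^2_{\cO_K}$ be the composite morphism. As
Cartier divisors on $\cP$,
\begin{equation}\label{total}
\rho^*\cW=\cX+D,\qquad D=\sum_{1\le i\le m}\mu_iH_i ,
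\end{equation}
where $H_i$ is the scheme-theoretic preimage of $q_i$ in $\cP$ and $\mu_i$ is
the multiplicity of $\cW^{(i-1)}$ at $q_i$. We have $\mu_i\ge2$ because $q_i$
is a singular point. Our first aim is to bound $D$.

\begin{lemma}\label{disc}
In the polynomial ring $\cO_K[x,y]$, we have $\Delta\in(f)+(f_x,f_y)^2$.
\end{lemma}

\begin{proof}
Recall (\cite{Sil}, III.1) that $\Delta=-b_2^2b_8-8b_4^3-27b_6^2+9b_2b_4b_6$,
where $b_2=a_1^2+4a_2$ and
\[
b_4=a_1a_3+2a_4,\qquad b_6=a_3^2+4a_6,\qquad
b_8=b_2a_6-a_1a_3a_4+a_2a_3^2-a_4^2 .
\]
So the discriminant of a Weierstrass polynomial over any ring belongs to
$(a_6)+(a_3,a_4)^2$. Apply this to $f(x+X,y+Y)$, viewed as a Weierstrass
polynomial in $X,Y$ over $\cO_K[x,y]$. Translation does not change the
discriminant, and the new coefficients $a_3,a_4,a_6$ are $f_y,-f_x,-f$.
\end{proof}

\begin{proposition}\label{bound}
At every point $p$ of $\cP$, a local equation of $D$ divides $\pi^\delta$.
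\end{proposition}

\begin{proof}
For an element $g$ of a ring $C$, let $J(g)$ be the ideal generated by $g$ and
by the $\partial g$, where $\partial$ runs through all derivations $C\to C$.
Put $I(g)=(g)+J(g)^2$.

Suppose that $(C,\m)$ is a local domain, that $C'$ is a localization of
$C[\m/z]$ for some non-zero $z\in\m$, and that $g=z^\mu g'$ with $g'\in C'$ and
$\mu\ge2$. We claim that
\begin{equation}\label{step}
I(g)\subseteq z^\mu I(g'),
\end{equation}
where $I(g')$ is formed in $C'$. Extend a derivation $\partial$ of $C$ to the
field of fractions. Then $z\partial$ is a derivation of $C'$, because
$z\partial(a/z)=\partial a-(a/z)\partial z$ for $a\in\m$. Hence
\[
\partial g=z^{\mu-1}\bigl(\mu g'\,\partial z+(z\partial)g'\bigr)
\in z^{\mu-1}J(g').
\]
So $J(g)\subseteq z^{\mu-1}J(g')$, and \eqref{step} follows since
$2\mu-2\ge\mu$.

We may assume that $p$ lies on $D$. Then $\rho(p)$ is a singular point of
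$\cW$, so it lies in $\Spec\cO_K[x,y]$, and $\Delta\in I(f)$ in the local ring
at $\rho(p)$ by Lemma~\ref{disc}. Now follow the local rings of the $\cP^{(i)}$
at the images of $p$. If $p\notin H_i$, the $i$-th blowing-up changes nothing.
If $p\in H_i$, then \eqref{step} applies with $\mu=\mu_i$, with $g$ and $g'$
equations of $\cW^{(i-1)}$ and $\cW^{(i)}$, and with $z$ an equation of $H_i$.
After $m$ steps we find that $\Delta$ is divisible in $\cO_{\cP,p}$ by the
product of the factors $z^{\mu}$. This product is an equation of $D$.
\end{proof}

The next lemma will allow us to copy $\cP$ over $\cO_{K_o}$.

\begin{lemma}\label{copy}
Let $\cZ$ and $\cZ_o$ be regular schemes of finite type over $\cO_K$ and
$\cO_{K_o}$. Let $\iota:\cZ/\pi^n\simeq\cZ_o/\pi^n$ be an isomorphism
compatible with $\psi$, where $n\ge2$. Let $q$ be a closed point of the special
fiber of $\cZ$. Then there is an isomorphism
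$(\mathrm{Bl}_q\cZ)/\pi^n\simeq(\mathrm{Bl}_{\iota(q)}\cZ_o)/\pi^n$ lying over
$\iota$.
\end{lemma}

\begin{proof}
Take a regular system of parameters $t_1,\dots,t_e$ at $q$. As $n\ge2$, the map
$\iota$ identifies the cotangent spaces of $\cZ$ at $q$ and of $\cZ_o$ at
$\iota(q)$. So any lifts $t_{o,1},\dots,t_{o,e}$ form a regular system of
parameters at $\iota(q)$. Over neighborhoods of these two points, the
blowing-ups are defined in $\mathbb P^{e-1}$ by the equations $t_iT_j=t_jT_i$
and $t_{o,i}T_j=t_{o,j}T_i$ respectively. These equations agree modulo $\pi^n$,
which gives the isomorphism over a neighborhood of $q$. Both blowing-up
morphisms are isomorphisms away from their centers, so it glues with $\iota$.
\end{proof}

\section{Congruences of regular models}\label{regular}

\begin{proposition}\label{W-to-X}
Let $n\ge\delta+2$, and let $\psi:\cO_K/\pi^n\simeq\cO_{K_o}/\pi^n$ be an
isomorphism. Suppose that $E_o$ has a Weierstrass equation $f_o=0$ over
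$\cO_{K_o}$ with $f\equiv f_o\bmod\pi^n$. Then there is an isomorphism of
pointed schemes
\[
\cX/\pi^{n-\delta}\simeq\cX_o/\pi^{n-\delta}
\]
compatible with $\psi$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{copy} to $q_1,\dots,q_m$ in turn. We get a sequence of point
blowing-ups $\rho_o:\cP_o\to\mathbb P^2_{\cO_{K_o}}$ which is identified modulo
$\pi^n$, stage by stage, with the sequence defining $\rho$. Let
$H_{o,i}\subset\cP_o$ be the preimage of the $i$-th center; it corresponds to
$H_i$. Let $V(f_o)$ be the projective cubic defined by $f_o$, and consider the
Cartier divisor
\[
\cY:=\rho_o^*V(f_o)-D_o,\qquad\text{where}\quad
D_o:=\sum_{1\le i\le m}\mu_iH_{o,i}.
\]
We will show that $\cY$ is effective, congruent to $\cX$, and isomorphic to
$\cX_o$.
\smallskip

{\bf Step 1.} By properness, all closed points of $\cP$ and $\cP_o$ lie in the
special fibers. Let $(C,\m)$ and $(C_o,\m_o)$ be the local rings at two
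corresponding closed points, so that $C/\pi^n=C_o/\pi^n$. Dehomogenize the two
cubic forms with respect to the same coordinate. This gives local equations of
$\rho^*\cW$ and $\rho_o^*V(f_o)$ which are congruent modulo $\pi^n$; we still
call them $f$ and $f_o$. The ideal of $H_{o,i}$ contains $\pi$ and $n\ge2$, so
by Nakayama's lemma any lift of an equation of $H_i$ is an equation of
$H_{o,i}$. Hence $D$ and $D_o$ have equations $h$ and $h_o$ with
$h\equiv h_o\bmod\pi^n$.

By \eqref{total} and Proposition~\ref{bound}, we can write
\[
f=hg,\qquad \pi^\delta=hw\qquad(g,w\in C),
\]
where $g$ is an equation of $\cX$. Choose lifts $\tilde g,\tilde w\in C_o$.
Then $h_o\tilde w\in\pi^\delta(1+\pi^{n-\delta}C_o)$, so $h_o$ divides
$\pi^\delta$. Therefore
\[
f_o-h_o\tilde g\in\pi^nC_o\subseteq h_o\pi^{n-\delta}C_o .
\]
Thus the equation $g_o=f_o/h_o$ of $\cY$ belongs to $C_o$, and
$g\equiv g_o\bmod\pi^{n-\delta}$. This holds at every closed point. So $\cY$ is
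effective, and
\begin{equation}\label{same}
\cY/\pi^{n-\delta}=\cX/\pi^{n-\delta}
\end{equation}
as closed subschemes of $\cP_o/\pi^n=\cP/\pi^n$. The origins correspond,
because $\rho$ and $\rho_o$ are isomorphisms near the section $(0:1:0)$.
\smallskip

{\bf Step 2.} At a closed point of $\cY$ we have $g\in\m\setminus\m^2$, since
$\cX$ is regular. As $n-\delta\ge2$, it follows that
$g_o\in\m_o\setminus\m_o^2$. So $C_o/(g_o)$ is regular, and in particular a
domain. The element $\pi$ is non-zero in this domain, being non-zero in its
quotient $C_o/(g_o,\pi^2)=C/(g,\pi^2)$ by the flatness of $\cX$. Hence $\cY$ is
regular, flat and projective over $\cO_{K_o}$. Its generic fiber is $E_o$,
because all the centers lie in the special fibers.

By \eqref{same} and (A), the sheaf
$\omega_{\cY/\cO_{K_o}}|_{\cY_0}$, which is the dualizing sheaf of
$\cY_0\simeq\cX_0$, is trivial. On an exceptional curve of the first kind it
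would have negative degree (\cite{Liu}, Proposition 9.3.10). So $\cY$ contains
no such curve, and it is the minimal regular model $\cX_o$.
\end{proof}

\begin{theorem}\label{main}
Let $E$ be an elliptic curve of minimal discriminant $\Delta$ over a discretely
valued field $K$, and let $L/K$ be a finite Galois extension of group $G$. For
all $N\ge0$ and all
\[
\ell\ge\lceil\tfrac32 v_K(\Delta)\rceil+[v_K(\D_{L/K})]+1,
\]
the scheme $\cX_N$ is determined by $(\cX'_{N+\ell},G)$. In particular this
holds for $\ell=2v_K(\Delta)+12[v_K(\D_{L/K})]+18$.
\end{theorem}

\begin{proof}
Suppose given a congruence modulo $\pi^n$, where $n=N+\ell+1$. The hypothesis
reads $\ell\ge\delta+c+d+1$, so $n-d-c\ge N+\delta+2$. By
Proposition~\ref{equation}, $E_o$ has a Weierstrass equation congruent to $f$
modulo $\pi^{N+\delta+2}$. Proposition~\ref{W-to-X} then gives an isomorphism
$\cX/\pi^{N+2}\simeq\cX_o/\pi^{N+2}$ compatible with $\psi$, which we reduce
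modulo $\pi^{N+1}$.
\end{proof}

\begin{remark}\label{origin}
The theorem remains true, with the same $\ell$, if $\phi$ is not required to
respect the origins. Let $\cN$ be the smooth locus of $\cX'_o$ over
$\cO_{L_o}$. The automorphism $(P,Q)\mapsto(P+Q,Q)$ of the generic fiber
extends to an automorphism $\tau$ of the $\cN$-scheme
$\cX'_o\times_{\cO_{L_o}}\cN$ (\cite{Liu}, Lemma 10.2.12). It commutes with
$G$, since it does so on the generic fiber. The image under $\phi$ of the
origin is a $G$-equivariant section $a$ of $\cX'_o/\pi^n$. It lies in $\cN$,
because smoothness of a flat model is read on its fibers. Pulling $\tau$ back
along $a$ gives a $G$-equivariant automorphism $\tau_a$ of $\cX'_o/\pi^n$ which
sends the origin to $a$. Then $\tau_a^{-1}\circ\phi$ respects the origins and
can be used in place of $\phi$.
\end{remark}

\end{document}
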